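# An elementary proof of Luecking's embedding problem for analytic tent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar-Hernández and Galanopoulos characterized the measures for which an analytic tent space embeds into the tent space of the measure. We give a short proof for all exponents, lattices and apertures. It uses no duality or factorization of tent spaces, and neither Khinchine's nor Kahane's inequality. The deepest result quoted is the scalar Hardy–Littlewood maximal theorem.

## 1. The theorem and what is new

Fix $0<p,q,s,t,\alpha<\infty$ and $M>1/2$. Let $\mu$ be a positive Borel measure on the unit disc $\mathbb D$, finite on compact sets. On the circle $\mathbb T$, write $|E|$ for arc length and $\|\cdot\|_a$ for the $L^a$ quasi-norm. Put
$$\Gamma(\xi)=\{z\in\mathbb D:|\xi-z|<M(1-|z|^2)\},$$
$$\|f\|=\Big\|\Big(\int_{\Gamma(\cdot)}|f|^p(1-|z|^2)^{\alpha-2}\,dA\Big)^{1/p}\Big\|_q,\qquad
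N(f)=\Big\|\Big(\int_{\Gamma(\cdot)}|f|^t\,d\mu\Big)^{1/t}\Big\|_s .$$
The space $AT_p^q(\alpha)$ consists of the analytic $f$ with $\|f\|<\infty$. Let $C\in[0,\infty]$ be the best constant in
$$N(f)\le C\|f\|,\qquad f\in AT_p^q(\alpha).\tag{1}$$

Let $\{z_k\}$ be an $(r,\kappa)$-lattice: the hyperbolic discs $D_k=D(z_k,r)$ cover $\mathbb D$, and the discs $D(z_k,\kappa)$ are disjoint. Set
$$\delta_k=1-|z_k|,\qquad m_k=\mu(D_k)^{1/t}\delta_k^{-\alpha/p},\qquad
\frac1u=\Big(\frac1t-\frac1p\Big)_+,\qquad \frac1v=\Big(\frac1s-\frac1q\Big)_+ .$$
For an arc $I$, let $S(I)=\{z\in\mathbb D:1-|z|\le|I|,\ z/|z|\in I\}$, with $S(\mathbb T)=\mathbb D$. Define $B$ as follows.

- **(a)** If $s<q$ and $t<p$, then $B=\big\|\big(\sum_{z_k\in\Gamma(\cdot)}m_k^u\big)^{1/u}\big\|_v$.
- **(b)** If $s<q$ and $p\le t$, then $B=\big\|\sup_{z_k\in\Gamma(\cdot)}m_k\big\|_v$.
- **(c)** If $q<s$, or if $q=s$ and $p\le t$, then $B=\sup_k m_k\delta_k^{1/s-1/q}$.
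- **(d)** If $q=s$ and $t<p$, then $B=\sup_I\big(|I|^{-1}\sum_{z_k\in S(I)}m_k^u\delta_k\big)^{1/u}$.

**Theorem** ([1, Theorems 1.1 and 4.1]). *$C<\infty$ if and only if $B<\infty$. If $M>1$, then $C\asymp B$.*

Implicit constants may depend on the exponents, $M$, $r$ and $\kappa$, but never on $\mu$. The factor $|I|^{-1}$ in (d) is omitted by a misprint in the arXiv statement of [1]. It is present in the proof there and in the restatement in [2]. Section 6 shows that it is needed.

### Earlier proofs

Luecking [10] posed the problem and introduced the method of random sums of kernels. The Bergman case $p=q$ was studied by Wu [15] and by Lv, Pau and Wang [12]. I know of two proofs for general exponents.

- The proof in [1] quotes a change-of-aperture lemma, Perälä's bound for sums of kernels [13], and the Khinchine and Kahane–Kalton inequalities. It also quotes Cohn–Verbitsky factorization [5] and four duality results for tent sequence spaces.
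- Chen [4] proves a version in the unit ball. He treats (c) through inclusions between tent and Bergman spaces. For the other cases he also uses Perälä's bound, Khinchine–Kahane, duality and factorization.

Dyadic multiplier theorems of the kind in Section 3 go back to Verbitsky [14]. His main tools are vector-valued maximal inequalities, the dyadic Carleson theorem and Pisier's factorization lemma.

### What is new

The contribution is the proof, which quotes none of those results. It has three simplifications.

1. **One explicit test sequence replaces duality and factorization.** It is defined by a telescoping sum and is extremal up to constants at every point of the circle (Lemma 2). Necessity in (a), (b) and (d) follows by choosing one parameter.
2. **The triangle inequality replaces Khinchine–Kahane.** Applying (1) to powers $f^n$ makes all exponents at least $1$, and then averaging over signs is enough.
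3. **The kernel bound becomes a direct computation** with two homogeneous integrals (Lemma 3).

Several ingredients are borrowed ideas, all proved here. Lemma 1 and the sets $E_k$ in Section 3 follow Coifman–Meyer–Stein [6] and Frazier–Jawerth [8]. Telescoping along dyadic chains is familiar from potential theory [3]. The splitting in case (c) is Hedberg's [9]. Lv and Pau [11] use the substitution $f\mapsto f^n$ for Hardy spaces.

We introduce the best constant $K$ of a sequence inequality, and prove $K\asymp B$ and $K\asymp C$. **We assume $M>1$ until Section 5.**

## 2. From cones to dyadic arcs

We use the basic geometry of hyperbolic discs [7, Chapter 2]. For fixed $\rho>0$, the disc $D(z,\rho)$ lies between two Euclidean discs centred at $z$ with radii $\asymp1-|z|$. Moreover,
$$1-|z|\asymp|1-\bar z_kz|\asymp\delta_k\qquad(z\in D(z_k,\rho)),$$
and the discs $D(z_k,\rho)$ have bounded overlap.

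For $R\ge M$, consider the arc
$$J_R(z)=\{\xi\in\mathbb T:|\xi-z|<R(1-|z|^2)\}.$$
Thus $z\in\Gamma(\xi)$ means $\xi\in J_M(z)$. The triangle inequality gives, for $z\ne0$,
$$|J_R(z)|\lesssim R(1-|z|),\qquad
J_M(z)\supset\Big\{\xi:\Big|\xi-\frac z{|z|}\Big|<\big(M(1+|z|)-1\big)(1-|z|)\Big\}.\tag{2}$$
Since $M>1$, we have $J_M(0)=\mathbb T$ and $|J_M(z)|\asymp1-|z|$ for all $z$.

Choose a half-open dyadic arc $I_k\subset J_M(z_k)$ with $|I_k|\ge|J_M(z_k)|/4$. Then $|I_k|\asymp\delta_k$. Each dyadic arc $I$ is chosen a bounded number of times, since the corresponding disjoint discs $D(z_k,\kappa)$ have area $\asymp|I|^2$ and lie within distance $\lesssim|I|$ of $I$. Renumber so that $|I_1|\ge|I_2|\ge\cdots$. Then
$$j\le k\quad\Longrightarrow\quad I_k\subset I_j\ \text{ or }\ I_k\cap I_j=\emptyset.\tag{3}$$

All sequences $\lambda$ below are nonnegative. For $0<b\le\infty$, put
$$A_b\lambda(\xi)=\big\|(\lambda_k\mathbf 1_{I_k}(\xi))_k\big\|_{\ell^b}.$$
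Let $K$ be the best constant in
$$\|A_t(m\lambda)\|_s\le K\|A_p\lambda\|_q .\tag{4}$$
By monotone convergence, it suffices to test (4) on finitely supported $\lambda$.

**Lemma 1.** *Let $(X,\nu)$ be a $\sigma$-finite measure space. For $x\in X$, let $J_x$ be an arc and let $E_x\subset J_x$ satisfy $|E_x|\ge\varepsilon|J_x|>0$. Assume the indicators are jointly measurable. Then, for $0<a<\infty$,*
$$\Big\|\int\mathbf 1_{J_x}\,d\nu\Big\|_a\lesssim\varepsilon^{-\max(1,1/a)}\Big\|\int\mathbf 1_{E_x}\,d\nu\Big\|_a .\tag{5}$$
*For countable families and $0<b\le\infty$,*
$$\|(\lambda_k\mathbf 1_{J_k})\|_{L^a(\ell^b)}\lesssim\varepsilon^{-\max(1/a,1/b)}\|(\lambda_k\mathbf 1_{E_k})\|_{L^a(\ell^b)}.\tag{6}$$
*The constants depend only on $a$ and $b$.*

*Proof.* Put $F=\int\mathbf 1_{J_x}d\nu$ and $G=\int\mathbf 1_{E_x}d\nu$. Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator. It is of weak type $(1,1)$ and is bounded on $L^c$ for $1<c\le\infty$.

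Suppose $a\ge1$. For $h\ge0$ we have $\int_{J_x}h\le\varepsilon^{-1}\int_{E_x}\mathcal Mh$. Hence
$$\int Fh\le\varepsilon^{-1}\int G\,\mathcal Mh\lesssim\varepsilon^{-1}\|G\|_a\|h\|_{a'},$$
which gives (5).

Suppose $a<1$. For $\tau>0$, put $\Omega=\{G>\tau\}$ and $\Omega^*=\{\mathcal M\mathbf 1_\Omega>\varepsilon/2\}$, so that $|\Omega^*|\lesssim|\Omega|/\varepsilon$. If $J_x\not\subset\Omega^*$, then $|E_x\setminus\Omega|\ge\varepsilon|J_x|/2$. Therefore
$$\int\min(F,\tau)\le\tau|\Omega^*|+\int|J_x\setminus\Omega^*|\,d\nu
\lesssim\frac1\varepsilon\Big(\tau|\Omega|+\int_{\mathbb T\setminus\Omega}G\Big)=\frac1\varepsilon\int\min(G,\tau).$$
Integrating against $\tau^{a-2}d\tau$ gives $\int F^a\lesssim\varepsilon^{-1}\int G^a$, which is (5).

For $b<\infty$, (6) is (5) with masses $\lambda_k^b$ and exponent $a/b$. For $b=\infty$, define $\Omega$ and $\Omega^*$ using $G=\sup_k\lambda_k\mathbf 1_{E_k}$. Then $\{\sup_k\lambda_k\mathbf 1_{J_k}>\tau\}\subset\Omega^*$, and (6) follows from $|\Omega^*|\lesssim|\Omega|/\varepsilon$. ∎

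**Discretizing a measure.** For fixed $\rho\ge r$ and $0<a<\infty$, every locally finite measure $\nu$ on $\mathbb D$ satisfies
$$\|\nu(\Gamma(\cdot))\|_a\asymp\Big\|\sum_k\nu(D(z_k,\rho))\mathbf 1_{I_k}\Big\|_a .\tag{7}$$
To see this, fix $R$ so large that $J_M(z)\subset J_R(z_k)$ and $J_M(z_k)\subset J_R(z)$ whenever $z\in D(z_k,\rho)$. Covering and bounded overlap give
$$\nu(\Gamma(\cdot))\le\sum_k\nu(D(z_k,\rho))\mathbf 1_{J_R(z_k)},\qquad
\sum_k\nu(D(z_k,\rho))\mathbf 1_{I_k}\lesssim\int\mathbf 1_{J_R(z)}\,d\nu(z).$$
Apply (5) to $I_k\subset J_R(z_k)$ in the first inequality and to $J_M(z)\subset J_R(z)$ in the second.

**Discretizing the conditions.** We have $B\asymp B_0$, where
$$B_0=\begin{cases}\|A_um\|_v&\text{in (a) and (b)},\\[2pt]
\sup_k m_k|I_k|^{1/s-1/q}&\text{in (c)},\\[2pt]
\sup_I\big(|I|^{-1}\sum_{I_k\subset I}m_k^u|I_k|\big)^{1/u}&\text{in (d)}.\end{cases}$$
In (a) and (b) this follows from (6), and in (c) from $|I_k|\asymp\delta_k$. For (d), recall that every point of $I_k$ is within $2M\delta_k$ of $z_k$. So for a fixed dilation factor $c$, the condition $z_k\in S(I)$ implies $I_k\subset cI$, and $I_k\subset I$ implies $z_k\in S(cI)$. Here $cI=\mathbb T$ if $c|I|\ge2\pi$.

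## 3. The sequence inequality: $K\asymp B_0$

Hölder's inequality when $t<p$, and the inclusion $\ell^p\subset\ell^t$ when $p\le t$, give
$$A_t(m\lambda)\le A_um\cdot A_p\lambda.\tag{8}$$
The next lemma reverses (8) at all points simultaneously.

**Lemma 2.** *Let $w\ge0$ be finitely supported, let $H=A_uw$, and let $\theta>0$. There is a finitely supported $\lambda$ such that, everywhere on $\mathbb T$,*
$$A_p\lambda\le H^\theta,\qquad A_t(w\lambda)\gtrsim H^{1+\theta}.$$
*The constant depends only on $p,t,\theta$.*

*Proof.* Round each nonzero $w_k$ down to an integer power of $2$. This changes $H$ by a factor of at most $2$, so we may assume $w$ has this form.

Let $H_0=0$ and $H_k=A_u(w_1,\dots,w_k,0,\dots)$. Off $I_k$ we have $H_k=H_{k-1}$. On $I_k$ both functions are constant, by (3). So we can define numbers $\lambda_k\ge0$ by
$$\lambda_k^p\mathbf 1_{I_k}=H_k^{\theta p}-H_{k-1}^{\theta p}.$$
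Summing gives $A_p\lambda=H^\theta$. The second assertion follows in the same way from
$$(w_k\lambda_k)^t\mathbf 1_{I_k}\asymp H_k^{(1+\theta)t}-H_{k-1}^{(1+\theta)t},\tag{9}$$
which we now check.

Both sides of (9) vanish where $H_k=H_{k-1}$. Elsewhere, put $\eta=1-H_{k-1}/H_k\in(0,1]$. For each fixed $c>0$,
$$H_k^c-H_{k-1}^c=\big(1-(1-\eta)^c\big)H_k^c\asymp\eta H_k^c .$$
In particular, $\lambda_k\asymp\eta^{1/p}H_k^\theta$.

If $t<p$, then $w_k^u=H_k^u-H_{k-1}^u$, so $w_k\asymp\eta^{1/u}H_k$. If $p\le t$, then $u=\infty$, so $w_k=H_k$, and the rounding forces $\eta\ge1/2$. In both cases $(w_k\lambda_k)^t\asymp\eta H_k^{(1+\theta)t}$, which is (9). ∎

### Necessity: $B_0\lesssim K$

Let $\Lambda$ be a finite set of indices and let $H=A_u(m\mathbf 1_\Lambda)$, a bounded function. Lemma 2 and (4) give
$$\|H^{1+\theta}\|_s\lesssim K\|H^\theta\|_q .\tag{10}$$

**Cases (a) and (b).** Take $\theta=v/q$, so that $(1+\theta)s=\theta q=v$. Then (10) reads $\|H\|_v^{1+\theta}\lesssim K\|H\|_v^\theta$. Thus $\|H\|_v\lesssim K$. Let $\Lambda$ increase to all indices.

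**Case (c).** Test (4) on a sequence with one nonzero term.

**Case (d).** Fix an arc $I$, and take $\Lambda\subset\{k:I_k\subset I\}$ and $\theta=u/q$. Then $H$ is supported in $I$. Jensen's inequality and (10) give
$$\Big(\frac1{|I|}\int_IH^u\Big)^{1+q/u}\le\frac1{|I|}\int_IH^{u+q}\lesssim K^q\,\frac1{|I|}\int_IH^u .$$
Hence $\sum_{k\in\Lambda}m_k^u|I_k|=\int_IH^u\lesssim K^u|I|$. Take the supremum over $\Lambda$ and $I$.

### Sufficiency: $K\lesssim B_0$

**Cases (a), (b), and (c) with $q=s$.** Apply Hölder's inequality to (8). In the last case $u=v=\infty$ and $A_um\le B_0$.

**Case (c) with $q<s$.** Put $G=A_p\lambda$ and normalize $\|G\|_q=1$. For $\xi\in I_k$ we have $\lambda_k\le\min(G(\xi),|I_k|^{-1/q})$, so
$$m_k\lambda_k\le B_0\min\big(|I_k|^{1/q-1/s}G(\xi),\ |I_k|^{-1/s}\big).$$
A point $\xi$ lies in boundedly many $I_k$ of each dyadic length. When $0<G(\xi)<\infty$, use the first bound for $|I_k|\le G(\xi)^{-q}$ and the second for the other arcs. Summing two geometric series gives $A_t(m\lambda)\lesssim B_0G^{q/s}$, which also holds where $G=0$. Hence $\|A_t(m\lambda)\|_s\lesssim B_0$.

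**Case (d).** Put
$$E_k=\Big\{\xi\in I_k:\sum_{j\ge k}m_j^u\mathbf 1_{I_j}(\xi)\le2B_0^u\Big\}.$$
By (3), the displayed sum has mean at most $B_0^u$ on $I_k$. Chebyshev's inequality gives $|E_k|\ge|I_k|/2$. Also $\sum_km_k^u\mathbf 1_{E_k}(\xi)\le2B_0^u$, as one sees by considering the first $k$ with $\xi\in E_k$. By (6) and Hölder's inequality,
$$\|A_t(m\lambda)\|_q\lesssim\|(m_k\lambda_k\mathbf 1_{E_k})\|_{L^q(\ell^t)}\le2^{1/u}B_0\|A_p\lambda\|_q .$$

## 4. The analytic inequality: $C\asymp K$

### Proof that $C\lesssim K$

Given $f\in AT_p^q(\alpha)$, define
$$\lambda_k^p=\int_{D(z_k,2r)}|f|^p(1-|z|^2)^{\alpha-2}\,dA .$$
Subharmonicity of $|f|^p$ gives $|f|\lesssim\lambda_k\delta_k^{-\alpha/p}$ on $D_k$. Thus $\int_{D_k}|f|^td\mu\lesssim(m_k\lambda_k)^t$. Using (7) twice,
$$N(f)\lesssim\|A_t(m\lambda)\|_s\le K\|A_p\lambda\|_q\asymp K\|f\|.$$

### Proof that $K\lesssim C$

**We may assume $p,q,s,t\ge1$.** Multiply these four exponents by a positive integer $n$, keeping $\alpha$ and $\mu$ fixed, and call the new best constants $C_n$ and $K_n$. Applying (1) to $f^n$ gives $C_n\le C^{1/n}$. The numbers $m_k$ become $m_k^{1/n}$, so the substitution $\lambda_k\mapsto\lambda_k^{1/n}$ gives $K_n=K^{1/n}$. It therefore suffices to prove $K_n\lesssim C_n$ for one large $n$.

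Fix a finitely supported $\lambda$. Put $\gamma=\alpha/p$ and
$$f_k(z)=\frac{\lambda_k\delta_k^4}{(1-\bar z_kz)^{4+\gamma}}.$$

**Lemma 3.** *If $p,q\ge1$, then $\big\|\sum_k|f_k|\big\|\lesssim\|A_p\lambda\|_q$.*

*Proof.* Fix $\xi\in\mathbb T$ and $z\in\Gamma(\xi)$. Write
$$y=1-|z|,\qquad d_k=|\xi-z_k|\ge\delta_k,\qquad \phi_k=\delta_k^2(y+d_k)^{-2-\gamma/2}.$$
We have $y\le|1-\bar z_kz|$ and $d_k=|1-\bar z_k\xi|\le|1-\bar z_kz|+2My$. Hence $|f_k(z)|\lesssim\lambda_k\phi_k^2$.

The discs $D(z_k,\kappa)$ are disjoint and have area $\asymp\delta_k^2$, and $|\xi-\zeta|\lesssim d_k$ for $\zeta\in D(z_k,\kappa)$. Therefore
$$\sum_k\phi_k\lesssim\int_{\mathbb C}\frac{dA(\zeta)}{(y+|\xi-\zeta|)^{2+\gamma/2}}\asymp y^{-\gamma/2}.$$
It follows that
$$\Big(\sum_k|f_k(z)|\Big)^p\lesssim\Big(\sum_k\phi_k\Big)^p\sup_k(\lambda_k\phi_k)^p\lesssim y^{-\alpha/2}\sum_k\lambda_k^p\phi_k^p .$$
The circle $|z|=1-y$ meets $\Gamma(\xi)$ in a set of length $\lesssim y$. Integrating in polar coordinates gives
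$$\int_{\Gamma(\xi)}\Big(\sum_k|f_k|\Big)^p(1-|z|^2)^{\alpha-2}dA
\lesssim\sum_k\lambda_k^p\delta_k^{2p}\int_0^\infty\frac{y^{\alpha/2-1}\,dy}{(y+d_k)^{2p+\alpha/2}}
\asymp\sum_k\lambda_k^p\Big(\frac{\delta_k}{d_k}\Big)^{2p}.$$

If $j\ge0$ is the least integer with $\xi\in J_{2^jM}(z_k)$, then $d_k\ge2^{j-1}\delta_k$. Thus
$$(\delta_k/d_k)^2\le4\sum_{j\ge0}4^{-j}\mathbf 1_{J_{2^jM}(z_k)}(\xi).$$
Use the triangle inequality in $L^q(\ell^p)$. Then apply (6) to $I_k\subset J_{2^jM}(z_k)$, where (2) allows $\varepsilon\asymp2^{-j}$. This yields
$$\Big\|\sum_k|f_k|\Big\|\lesssim\sum_{j\ge0}4^{-j}\big\|(\lambda_k\mathbf 1_{J_{2^jM}(z_k)})_k\big\|_{L^q(\ell^p)}\lesssim\sum_{j\ge0}2^{-j}\|A_p\lambda\|_q .\qquad∎$$

Now let $F_\sigma=\sum_k\sigma_kf_k$ with signs $\sigma_k=\pm1$. Write $\mathbb E$ for the average over the finitely many choices of signs on the support of $\lambda$. The function $g=\mathbb E|F_\sigma|$ satisfies
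$$g\ge|\mathbb E\,\sigma_kF_\sigma|=|f_k|\asymp\lambda_k\delta_k^{-\alpha/p}\quad\text{on }D_k$$
for each $k$ in that support. So $\int_{D_k}g^t\,d\mu\gtrsim(m_k\lambda_k)^t$ for all $k$.

Since $s,t\ge1$, the functional $N$ satisfies the triangle inequality. By (7), (1) and Lemma 3,
$$\|A_t(m\lambda)\|_s\lesssim N(g)\le\mathbb E\,N(F_\sigma)\le C\,\mathbb E\|F_\sigma\|\lesssim C\|A_p\lambda\|_q .$$
Hence $C\asymp K\asymp B_0\asymp B$. This proves the theorem for $M>1$.

## 5. Apertures $1/2<M\le1$

These cones miss the origin, so a compact part of the disc needs separate attention. Choose $0<r_0<r_1<1$ with $M(1+r_0)>1$, and put $R=2/(1-r_1^2)$. Every cone of aperture $R$ contains $\{|z|<r_1\}$. Let $\Delta=\{|z|<r_0\}$, and indicate the aperture by a superscript.

By (2), $|J_M(z)|\asymp|J_R(z)|$ outside $\Delta$. By Lemma 1, the two apertures therefore give comparable quantities for measures and sequences carried by $\mathbb D\setminus\Delta$.

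For analytic $f$, the integral means of $|f|^p$ increase, so $\int_\Delta|f|^pdA\lesssim\int_{r_0\le|z|<r_1}|f|^pdA$. Hence
$$\|f\|^{(R)}\lesssim\|f\mathbf 1_{\mathbb D\setminus\Delta}\|^{(R)}\lesssim\|f\|^{(M)}\le\|f\|^{(R)} .$$
Subharmonicity gives $\sup_\Delta|f|\lesssim\|f\|^{(R)}$, and so
$$N^{(M)}(f)\le N^{(R)}(f)\lesssim N^{(M)}(f)+\mu(\Delta)^{1/t}\|f\|^{(R)} .$$
Thus $C^{(M)}$ is finite exactly when $C^{(R)}$ is. The same holds for $B$, because $\Delta$ contains finitely many $z_k$ and each $m_k$ is finite. The theorem for $R>1$ now gives the theorem for $M$. ∎

## 6. Two remarks on the statement

**The factor $|I|^{-1}$ in (d) is necessary.** Without it, (d) says only that $\sum_km_k^u\delta_k<\infty$. Let $\mu$ consist of masses $j^t2^{-j\alpha t/p}$ at the points $1-2^{-j}$, $j\ge1$. Then $\sum_km_k^u\delta_k\asymp\sum_jj^u2^{-j}<\infty$. But $m_k$ is unbounded, so $B=\infty$ and (1) fails.

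**Local finiteness of $\mu$ loses nothing.** For $M>1$ it follows from $B<\infty$, and also from (1) with $f=1$. For $M\le1$ it must be part of the meaning of "Borel measure", since an infinite mass at the origin satisfies (1) and violates (c).
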